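\documentclass[a4paper,UKenglish]{lipics-v2019}
\nolinenumbers
\newcommand{\pl}{\mathsf{pl}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\meet}{\mathsf{meet}}

\title{Palindromic k-Factorization of Dynamic Strings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Design and analysis of algorithms}
\keywords{palindrome, palindromic factorization, dynamic strings, approximation, conditional lower bound}

\begin{document}
\maketitle

\begin{abstract}
Whether a string of length $n$ is a concatenation of $k$ palindromes can be decided in $O(n)$ time. We study this problem for a string that changes by substitutions of symbols. For exact answers we show that recomputation from scratch is essentially optimal: update time $O(n^{1-\epsilon})$, even for binary strings and after any polynomial preprocessing, would give an exponential speed-up for satisfiability of nondeterministic branching programs. Approximation is much easier. We prove that the palindromic length of every substring is determined, up to a factor of $2^{O(\sqrt{\log n})}$, by distances in $O(\sqrt{\log n})$ trees obtained by folding the string, and we maintain these distances in $2^{O(\sqrt{\log n})}$ time per update and query. The same method decides exactly whether a substring is a concatenation of even-length palindromes.
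\end{abstract}

\section{Introduction}

Cutting a string into factors of a prescribed type is a basic task of stringology, and cutting it into palindromes is one of the oldest cases. A \emph{palindromic $k$-factorization} of a string $s$ writes $s$ as a concatenation of $k$ nonempty palindromes; the least such $k$ is the \emph{palindromic length} $\pl(s)$. Knuth, Morris, and Pratt~\cite{KMP77} recognized concatenations of even-length palindromes (\emph{even palstars}) in linear time. Galil and Seiferas~\cite{GS78} decided $k$-factorization in linear time for $k\le4$, and Kosolobov, Rubinchik, and Shur~\cite{KRS15} reached $O(kn)$ time for all $k$. Palindromic length was computed in $O(n\log n)$ time~\cite{FGKK14,I14,RS18} and then in $O(n)$ time~\cite{BKRS17}. Finally, Rubinchik and Shur~\cite{RS20} decided $k$-factorization online in $O(n)$ time for every $k$. For small $k$, the working space was reduced in~\cite{BES24}.

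Online algorithms let the string change only at its right end. For several related problems much more is possible. The longest palindrome and the number of distinct palindromes in any substring can be queried quickly~\cite{MMSH22,RS17}. Under substitutions at arbitrary positions, the longest palindrome can be maintained in polylogarithmic time~\cite{AB19}, and the Lempel--Ziv factorization in $\tilde O(n^{2/3})$ time~\cite{BGK25}. For palindromic factorization with unrestricted $k$, to our knowledge, no strongly sublinear update time was known, even for approximate answers. We show that exact and approximate answers behave very differently.

\begin{theorem}\label{t:lower}
Let $\epsilon>0$. Suppose that some data structure preprocesses a number $k$ and a binary string of length $n$ in $n^{O(1)}$ time and, after each substitution, reports in amortized $O(n^{1-\epsilon})$ time whether the string has a palindromic $k$-factorization. Then, for some $\epsilon'>0$, satisfiability of nondeterministic branching programs with $v$ variables and size $S$ is decidable in $2^{(1-\epsilon')v}S^{O(1)}$ time.
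\end{theorem}

Unless such a satisfiability algorithm exists, running the algorithm of~\cite{RS20} after each substitution is optimal up to a factor of $n^{o(1)}$. Branching programs were introduced as a source of hardness for string problems in~\cite{AHVW16}. They simulate Boolean formulas, so the conclusion of Theorem~\ref{t:lower} would refute, in particular, the hypothesis of~\cite{CDL16} on CNF formulas of unbounded width. That hypothesis remains open after the recently announced subexponential algorithms for bounded width~\cite{MIT26}. We make no assumption about bounded width.

\begin{theorem}\label{t:upper}
After $n\cdot2^{O(\sqrt{\log n})}$-time preprocessing of a string of length $n$, each of the following operations can be performed in $2^{O(\sqrt{\log n})}$ time with high probability:\\
(1) substitute a symbol;\\
(2) given the ends of a nonempty substring $w$, return $\Lambda$ such that $\Lambda\le\pl(w)\le2^{O(\sqrt{\log n})}\Lambda$;\\
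(3) given the ends of a substring, decide whether it is an even palstar.
\end{theorem}

A guarantee of the same shape was obtained for edit distance in~\cite{KMS23}. Unlike edit distance, palindromic length can jump from $1$ to $\Omega(n)$ after one substitution. Both theorems concern substitutions only, and we do not know whether a constant or polylogarithmic ratio is achievable in subpolynomial time.

In Section~\ref{s:fold} we fold a string into trees and prove that distances in them approximate palindromic length. Section~\ref{s:dyn} maintains these distances and proves Theorem~\ref{t:upper}. Section~\ref{s:lower}, which is independent of the other two, proves Theorem~\ref{t:lower}.

\subparagraph*{Preliminaries.}
Let $s=s[1..n]$, $n\ge3$. The \emph{points} of $s$ are $0,\ldots,n$, where the point $x$ lies between $s[x]$ and $s[x{+}1]$. A \emph{range} $[x..y]$ of points has length $y-x$. When a range is split into parts, adjacent parts share an endpoint. We write $s(x..y]=s[x{+}1..y]$ and $\pl(x,y)=\pl(s(x..y])$. A palindrome $s(x..y]$ has \emph{center} $(x+y)/2$. For an integer or half-integer $c$, let $\rad(c)$ be the largest $r$ such that $s(c{-}r..c{+}r]$ is a palindrome. We put $L=\lceil\sqrt{\log_2n}\,\rceil$ and $K=2^L$, so that $K\ge4$ and $K^L\ge n$.

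We work in the word-RAM model, and each symbol fits in a word. The string and its reversal are stored in the dynamic structure of~\cite{GKKLS18,CKW20}, which is built in near-linear time. In polylogarithmic time, it supports substitutions, longest common prefix and suffix queries for substrings (hence $\rad$ queries), and \emph{internal pattern matching}: given substrings $u,w$ with $|w|\le2|u|$, return the occurrences of $u$ in $w$, which form an arithmetic progression. Its answers are always correct and its time bounds hold with high probability. We use no other randomness.

The next lemma is a form of the well-known description of series of palindromes~\cite{FGKK14,I14,KRS15}. A \emph{lattice} is a set $\Gamma=c_0+\frac p2\mathbb Z$, where $2c_0$ and $p\ge1$ are integers.

\begin{lemma}\label{l:series}
For a point $e$ and $\ell\ge1$, let $C$ be the set of centers of the palindromes $s(e..y]$ with $\ell\le y-e<2\ell$. If $|C|\ge2$, then there are a lattice $\Gamma\supseteq C$ and a substring $s(\alpha..\beta]$ containing all these palindromes such that
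\[\rad(c)\ge\min\{c-\alpha,\beta-c\}\quad\text{for all }c\in\Gamma\text{ with }\alpha\le c\le\beta,\]
with equality unless $c=(\alpha+\beta)/2$. All these objects can be found in polylogarithmic time.
\end{lemma}
\begin{proof}
A string $s(e..y]$ of such a length is a palindrome iff it ends with the reversal of $s(e..e{+}\ell]$. So one pattern matching query gives all ends $y$ as a progression with some difference $p<\ell$. The longest palindrome has a prefix-palindrome shorter by $p$, and thus has period $p$. Its two-sided infinite $p$-periodic extension is symmetric about its center $c_0$, hence about every element of $\Gamma=c_0+\frac p2\mathbb Z$. Let $s(\alpha..\beta]$ be its maximal $p$-periodic extension in $s$. This gives the inequality. If $c\ne(\alpha+\beta)/2$, then at the nearer of $\alpha,\beta$ the period breaks or $s$ ends, while at the mirror point the period continues. So the palindrome stops there.
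\end{proof}

\section{Folding a String into a Tree}\label{s:fold}

\subparagraph*{Arcs and colors.}
Fix a power of two $\sigma\ge4$. An \emph{arc} is a pair of points $x<y$ such that $s(x{-}\sigma..y{+}\sigma]$ exists and is a palindrome. The connected components of the graph formed by the points and arcs are \emph{colors}, and $\kappa[x]$ is the color of $x$. Let $T=T_\sigma$ be the graph on the colors in which $\kappa[x{-}1]$ and $\kappa[x]$ are adjacent whenever they differ. We write $\lambda_\sigma(x,y)$ for the distance between $\kappa[x]$ and $\kappa[y]$ in $T_\sigma$.

\begin{example}
Let $|w|>\sigma$ and let $w$ have no subpalindromes longer than $1$. If $s$ is $w$ followed by its reversal, then $x$ and $n-x$ have the same color for $\sigma\le x\le n-\sigma$, and $\lambda_\sigma(0,n)=2\sigma$. If the last symbol of the first half is replaced by a new letter, all arcs disappear and $\lambda_\sigma(0,n)=n$. The palindromic length changes from $1$ to $n$.
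\end{example}

The following proof uses a reflection argument of the kind found in~\cite{KMP77,Saa17}.

\begin{lemma}\label{l:fold}
(1) For every arc $(x,y)$, the sequence $\kappa[x..y]$ is a palindrome.\\
(2) Two consecutive points of the same color form an arc.\\
(3) $T$ is a tree.
\end{lemma}
\begin{proof}
(1) Two distinct points of $[x..y]$ that are symmetric about its middle form an arc.

(2) Connect the two points by a chain of arcs of minimum total length. It suffices to show that the chain is monotone. Otherwise it has successive points $u,v,w$ with $u$ and $w$ on the same side of $v$. By minimality $u\ne w$; reversing the chain if necessary, assume that $w$ lies strictly between $u$ and $v$. Let $\bar w=u+v-w$. The points $u,\bar w$ form an arc, the mirror image of the arc between $v$ and $w$. The points $\bar w,w$ coincide or form an arc. Since $|w-\bar w|<|u-v|$, replacing $v$ by $\bar w$ shortens the chain, a contradiction.

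(3) Read $\kappa$ from left to right. Suppose that the color of $y$ has occurred before, last at $x$. By (1) and (2), $\{\kappa[y{-}1],\kappa[y]\}=\{\kappa[x],\kappa[x{+}1]\}$. So every new edge leads to a new vertex.
\end{proof}

By Lemma~\ref{l:fold}(2), the arcs inside a range determine which of its points have equal colors.

\subparagraph*{Atoms.}
A range is an \emph{atom} if the arcs inside it are exactly the pairs of its points with midpoint in $\Gamma$, where $\Gamma$ is empty or is a lattice $c_0+\frac p2\mathbb Z$. In the first case all colors in the atom differ. For the second case we use a simple observation:
\begin{equation}\label{e:two}
\text{if $x<y$ and $p\mid y-x$, then $\tfrac{x+z}2,\tfrac{z+y}2\in\Gamma$ for some point $z\in[x..y]$.}
\end{equation}
Indeed, take $z=2c-x$ for the least $c\in\Gamma$ with $c>x$. Hence two points of the atom have the same color iff they are equally far from the set $c_0+p\mathbb Z$. In both cases the colors of an atom form a path in $T$, and $\kappa$ runs along this path, turning back only at elements of $\Gamma$.

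\begin{lemma}\label{l:atoms}
Let $Z$ be a range of length at most $\sigma/4$.\\
(1) $Z$ can be split into at most five atoms in polylogarithmic time.\\
(2) If $x<y$ are points of the same color in $Z$, then $\pl(x,y)\le2$.
\end{lemma}
\begin{proof}
Let $e=\min Z-\sigma/2$. If an arc in $Z$ has center $c$, then $s(e..2c{-}e]$ exists and is a palindrome of length between $\sigma$ and $3\sigma/2$. So $Z$ has no arcs if $e<0$; otherwise apply Lemma~\ref{l:series} with $\ell=\sigma$. Note that every range of length $1$ is an atom.

If $|C|\le1$, all arcs in $Z$ have the same center $c$. We split $Z$ at $\lfloor c\rfloor$ and $\lceil c\rceil$, and (2) holds because $(x,y)$ is an arc.

Let $|C|\ge2$ and $c=(\alpha+\beta)/2$. Then $Z\subseteq[\alpha..\beta]$. Every arc in $Z$ has its center in $\Gamma$ and, unless this center is $c$, lies in $[\alpha{+}\sigma..\beta{-}\sigma]$. Conversely, every pair of points of the latter range with midpoint in $\Gamma$ is an arc. So we split $Z$ at those of $\alpha+\sigma$, $\beta-\sigma$, $\lfloor c\rfloor$, $\lceil c\rceil$ that lie in it. For (2), $y$ is obtained from $x$ by reflections about elements of $\Gamma$. So either $(x+y)/2\in\Gamma$ and $s(x..y]$ is a palindrome, or $p\mid y-x$ and \eqref{e:two} gives at most two palindromes.
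\end{proof}

\subparagraph*{Distance formula.}
For $x<y$, let $D_\tau(x,y)$ be the minimum number of factors in a factorization of $s(x..y]$ into palindromes and arbitrary strings of length at most $\tau$. Then $D_1=\pl$, and $D_\tau=1$ for $\tau\ge n$. The key step passes from a coarse scale to a finer one.

\begin{lemma}\label{l:refine}
There is an absolute constant $A\ge2$ such that, for all $\tau\ge1$ and $x<y$,
\[D_\tau(x,y)\le A\cdot D_\sigma(x,y)+\lambda_\sigma(x,y)/\tau.\]
\end{lemma}
\begin{proof}
Take a factorization realizing $D_\sigma(x,y)$. From each factor $s(u..v]$ longer than $2\sigma$, which must be a palindrome, cut out the arc $(u{+}\sigma,v{-}\sigma)$. Split everything else into ranges of length at most $\sigma/4$, and these into atoms. Now $[x..y]$ consists of $m=O(D_\sigma(x,y))$ \emph{parts}, each an atom or an arc. Let $P$ be the set of points of the atoms. It contains $x$, $y$, and the ends of all parts. Its colors, read from left to right, form a walk in $T$.

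We travel from $x$ to $y$ as follows. From the current point, \emph{jump} to the last point $v\in P$ of the same color. If $v=y$, stop; otherwise \emph{step} to $v+1$ and repeat. Here $v+1\in P$, because $v$ is not the left end of an arc part. The walk never returns to $\kappa[v]$, so $\kappa[v{+}1]$ is the next vertex on the path in $T$ from $\kappa[v]$ to $\kappa[y]$. Hence there are exactly $\lambda_\sigma(x,y)$ steps.

There are at most $3m$ jumps of positive length. Indeed, a jump not contained in one part has an end of a part in its interior, so there are fewer than $m$ such jumps. A jump contained in an arc part coincides with it. Finally, an atom contains at most two jumps. To see this, let the first one end at $v$. If the atom had two elements of $\Gamma$ to the right of $v$, the reflection of $v$ about the first of them would be a later point of the atom with the color of $v$. So at most one element remains, while each jump inside the atom has an element of $\Gamma$ in its interior.

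Next, a jump from $u$ to $v$ that overlaps $r$ parts in positive length satisfies $\pl(u,v)\le3r$. Each of these parts meets $[u..v]$ in a subrange of an atom or in a whole arc. In each such intersection mark the first and the last point of color $\kappa[u]$, if there are any. In an atom, the substring between the marked points is a product of at most two palindromes by Lemma~\ref{l:atoms}(2). In an arc, the marked points are symmetric by Lemma~\ref{l:fold}(1), so they coincide or bound a palindrome. The last marked point of a part and the first one of the next marked part coincide or, by Lemma~\ref{l:fold}(2), bound a palindrome.

The numbers $r$ sum to at most $4m$, so the jumps cost at most $12m$ palindromes. The steps form at most $3m+1$ stretches, which we cut into at most $\lambda_\sigma(x,y)/\tau+3m+1$ strings of length at most $\tau$.
\end{proof}

\begin{proposition}\label{p:formula}
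For $x<y$ let $\Lambda=\max\bigl\{1,\ \max_{j\in[1..L]}\lambda_{K^j}(x,y)/(2K^j)\bigr\}$. Then
\[\Lambda\le\pl(x,y)\le2^{O(\sqrt{\log n})}\Lambda.\]
\end{proposition}
\begin{proof}
If $s(u..v]$ is a palindrome, then $v-u\le2\sigma$ or $(u{+}\sigma,v{-}\sigma)$ is an arc. In both cases $\lambda_\sigma(u,v)\le2\sigma$, and the triangle inequality gives $\Lambda\le\pl(x,y)$. By Lemma~\ref{l:refine}, $D_{K^{j-1}}\le A\,D_{K^j}+2K\Lambda$ for each $j$. Since $D_{K^L}=1$, we get $\pl(x,y)=D_1\le A^L(1+2K)\Lambda$.
\end{proof}

\begin{remark}
For a static string over a general alphabet, this gives approximate substring queries in $O(\sqrt{\log n})$ time after $O(n\sqrt{\log n})$-time preprocessing. Indeed, some arc ends at $y$ iff $y+\sigma\le n$ and the longest suffix-palindrome of $s[1..y{+}\sigma]$ is longer than $2\sigma$. So Manacher's algorithm~\cite{Man75} builds each $T_\sigma$ in linear time, and tree distances reduce to lowest common ancestor queries~\cite{BF00}.
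\end{remark}

\section{Dynamic Algorithm}\label{s:dyn}

One substitution can change $\Omega(n)$ colors, so we store neither $\kappa$ nor $T$. We name a color by any of its points. For a range $I$, let $T(I)$ be the set of its colors, which is a subtree of $T$. Every subtree has a unique vertex nearest to a given vertex $g$, and all paths from $g$ to the subtree pass through that vertex. In particular, if $g\in T(I)$ and $T(I)$ meets $T(J)$, then the vertex of $T(J)$ nearest to $g$ lies in $T(I)\cap T(J)$.

\subparagraph*{Passages.}
The algorithm rests on the fact that $T(I)\cap T(J)$ is always described by a single range. Call a range a \emph{passage} if the color of each of its ends occurs in it only once; a single point is a passage. Similar consequences of palindromic returns are known for rich words~\cite{BDGZ09,GJWZ09}.

\begin{lemma}\label{l:passage}
(1) Two passages with the same set of end colors have equal or mutually reversed color sequences.\\
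(2) Let $W_1,\ldots,W_m$ be passages with $\bigcup_iT(W_i)=T(I)\cap T(J)\ne\emptyset$. Let $W$ be a minimal subrange of $I$ containing the end colors of all $W_i$. Then $W$ is a passage and $T(W)=T(I)\cap T(J)$.
\end{lemma}
\begin{proof}
(1) Let the end colors be $f\ne g$. From left to right, such passages lead alternately from $f$ to $g$ and from $g$ to $f$. Take two successive ones, $[a..a']$ and $[b'..b]$. Then $a$ and $b$ are consecutive points of one color, so $\kappa[a..b]$ is a palindrome by Lemma~\ref{l:fold}. The points $a'$ and $b'$ are the first and the last occurrence of the other color in it. So the two passages are mirror images.

(2) A range containing the end colors of a passage contains some passage with these end colors. By (1), it contains all colors of the original passage. Hence $T(W)\supseteq\bigcup_iT(W_i)$. By minimality, $W$ is a passage whose end colors are among those of the $W_i$. They occur in $J$, so $T(W)\subseteq T(J)$.
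\end{proof}

We refer to computing $W$ as \emph{merging $W_1,\ldots,W_m$ in $I$}. Its left end $a$ is the earliest of the last occurrences of the end colors in $I$. Its right end is the latest of their first occurrences at or after $a$. Thus merging takes $O(m)$ searches for the first or last occurrence of a color in a range.

A \emph{link} between ranges $X$ and $Y$ is a triple $(X',Y',d)$ with $X'\subseteq X$ and $Y'\subseteq Y$, together with a map $\phi\colon X'\to Y'$.
\begin{itemize}
\item If $T(X)$ meets $T(Y)$, then $d=0$, the ranges $X',Y'$ are passages with the color set $T(X)\cap T(Y)$, and $\phi$ is a shift or a reflection preserving colors.
\item Otherwise $d$ is the distance between the two subtrees, and $X',Y'$ are single points whose colors realize it.
\end{itemize}
Links exist by Lemma~\ref{l:passage}: merge single points of all common colors in $X$ to get $X'$, then merge $X'$ alone in $Y$ to get $Y'$. A link occupies $O(1)$ words.

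\subparagraph*{Block hierarchy and queries.}
Split $[0..n]$ into \emph{blocks} of length $\sigma/4$ (the last may be shorter). The children of such a block are its atoms from Lemma~\ref{l:atoms}. Repeatedly group $K$ consecutive blocks into a parent block, until one block remains. This hierarchy has height at most $L+1$. A \emph{span} of a block is a union of consecutive children. Each block stores a link for every ordered pair of its spans, and each atom stores its set $\Gamma$.

A block or an atom answers two queries about its points and subranges:\\
-- $\near(z,I)$ returns a point of $I$ whose color is nearest to $\kappa[z]$ in $T$, and the distance;\\
-- $\meet(I,J)$ returns a passage in $I$ with the color set $T(I)\cap T(J)$, or reports that this set is empty.\\
Binary search with $\near$ finds the first and the last occurrence of a color in a range.

\begin{lemma}\label{l:query}
At height $h$, $\near$ takes $O(5^h)$ time and $\meet$ takes $O(18^h\log n)$ time.
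\end{lemma}
\begin{proof}
In an atom, the colors of a range form a subpath given by an explicit formula, so both queries take $O(1)$ time. In a block, split $I$ into at most three \emph{pieces}: a span and at most two ranges lying inside single children. The \emph{cover} of a piece is the span itself or the corresponding child.

For $\near(z,I)$, let $Z$ be a child containing $z$. For a piece $I_0$ with cover $Y$, take the link $(Z',Y',d)$ between $Z$ and $Y$. Query $\near(z,Z')$ in $Z$, getting $(z',d_1)$. The color of $y=\phi(z')$ is the vertex of $T(Y)$ nearest to $\kappa[z]$, at distance $d_1+d$. If $I_0\ne Y$, query $\near(y,I_0)$ in the child $Y$ and add the distances. Return the best result over all pieces. This makes at most five recursive calls.

For $\meet(I,J)$, consider each pair of pieces $I_0,J_0$, their covers $X,Y$, and the link $(X',Y',d)$. If $d>0$, discard the pair. Otherwise start with $W=X'$ and do the following, discarding the pair if $W$ becomes empty:\\
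1. if $I_0\ne X$, replace $W$ by $\meet(W,I_0)$, computed in the child $X$;\\
2. replace $W$ by $\phi(W)$;\\
3. if $J_0\ne Y$, replace $W$ by $\meet(W,J_0)$, computed in the child $Y$.\\
The result is a passage with the color set $T(I_0)\cap T(J_0)$. Merge the at most nine results in $I$. This makes at most $18$ recursive calls and $O(\log n)$ calls to $\near$.
\end{proof}

\subparagraph*{Rebuilding a block.}
Call an arc \emph{prime} if its ends are consecutive points of their color.

\begin{lemma}\label{l:cross}
For a point $e$, one can compute in polylogarithmic time a set $C(e)$ of size $O(\log n)$ containing $e$ and the centers of all prime arcs $(x,y)$ with $x\le e\le y$.
\end{lemma}
\begin{proof}
By symmetry, consider only centers $c>e$; then $s(e..2c{-}e]$ is a palindrome. Apply Lemma~\ref{l:series} for each power of two $\ell\le n$. If $|C|\le1$, output $C$. Otherwise output $(\alpha+\beta)/2$ and the first two elements of $\Gamma$ greater than $e$. Suppose that an arc $(x,y)$ with $x\le e$ has some other center $c\in C$. Then it lies in $[\alpha{+}\sigma..\beta{-}\sigma]$, and $c-p$ is an element of $\Gamma$ greater than $x$. So $(x,y{-}2p)$ is an arc, and $(x,y)$ is not prime.
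\end{proof}

\begin{lemma}\label{l:rebuild}
If the children of a block answer queries correctly, then all its links can be computed in $2^{O(L)}$ time.
\end{lemma}
\begin{proof}
Let the children be $Z_1,\ldots,Z_b$, where $b=O(K)$. We proceed in three stages, calling $\near$ and $\meet$ only in the children.

\smallskip\noindent\textit{1. Tracing a color.}
Given an occurrence of a color in a child with right end $e$, find its last occurrence $x$ in this child. If $x=e$, then $x$ also belongs to the next child. Otherwise the next occurrence, if there is one, is the least point $y=2c-x$ such that $c\in C(e)$ and $(x,y)$ is an arc. Repeating this, and doing the same to the left, we find the color in every child where it occurs. So we can search for colors, and hence merge passages, in any subrange of the block.

\smallskip\noindent\textit{2. Spans with common colors.}
For $i\le j$ we compute a passage $W_{ij}\subseteq Z_j$ with the color set $T(Z_i)\cap T(Z_j)$, or find that this set is empty. Put $W_{ii}=\meet(Z_i,Z_i)$ and proceed by increasing $j$. Let $j>i$ and let $e$ be the left end of $Z_j$. For $c\in C(e)$ and $h\in[i..j{-}1]$, let $R_{ch}$ be the set of $x\in Z_h$ such that $2c-x$ lies in $Z_j$ and either equals $x$ or forms an arc with $x$. This set is a range, computed from $\rad(c)$, and the reflection about $c$ preserves its colors. Compute $\meet(R_{ch},W_{ih})$ in $Z_h$, skipping empty ranges, and reflect the result about $c$.

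All colors of the reflected passages belong to $T(Z_i)\cap T(Z_j)$. Conversely, take a color of this set and its first occurrence $y$ in $Z_j$. Let $x=y$ if $y=e$; otherwise let $x$ be the previous occurrence. Then $x\in Z_h$ for some $h\in[i..j{-}1]$, and $c=(x+y)/2$ is in $C(e)$. So $x\in R_{ch}$ and $\kappa[x]\in T(W_{ih})$, and the color occurs in a reflected passage. Thus merging these passages in $Z_j$ gives $W_{ij}$.

For spans $X,Y$, the set $T(X)\cap T(Y)$ is the union of the sets $T(W_{ij})$ over the pairs consisting of a child in $X$ and a child in $Y$. If it is nonempty, merge these passages in $X$ to get $X'$, and merge $X'$ in $Y$ to get $Y'$. The order of the end colors determines $\phi$.

\smallskip\noindent\textit{3. Spans without common colors.}
Given $z\in Z_i$, we compute for each $j\ge i$ a point $z_j\in Z_j$ whose color is nearest to $\kappa[z]$, and the distance $d_j$. Start with $z_i=z$ and $d_i=0$. For $j>i$, try each $h\in[i..j{-}1]$ such that $Z_h$ and $Z_j$ have a link $(X',Y',0)$. If $\near(z_h,X')=(z',d')$, then $\phi(z')$ is a candidate at distance $d_h+d'$. The best candidate is correct. Indeed, the walk of colors from $z$ to the left end of $Z_j$ passes through the vertex of $T(Z_j)$ nearest to $\kappa[z]$, so this vertex lies in $T(Z_h)\cap T(Z_j)$ for one of the tried $h$. The case $j<i$ is symmetric.

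Thus we can find a nearest point in any span. If $T(X)\cap T(Y)=\emptyset$, take $y\in Y$ nearest to an arbitrary point of $X$, and then $x\in X$ nearest to $y$. These two points and their distance form the link.

\smallskip
There are $O(K^4)$ pairs of spans, and altogether we make $(K\log n)^{O(1)}$ queries to the children and to the string. Since $\log n\le L^2$, the bound follows from Lemma~\ref{l:query}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Keep a hierarchy for each $\sigma\in\{K,K^2,\ldots,K^L\}$. It has $O(n)$ blocks and is built bottom-up by Lemmas~\ref{l:atoms} and~\ref{l:rebuild}. The query $\near(x,[y..y])$ at the root returns $\lambda_\sigma(x,y)$, so Proposition~\ref{p:formula} gives operation (2).

The correctness of the data stored in a block depends only on the arcs inside the block. A substitution of $s[t]$ creates or destroys only arcs $(x,y)$ with $x-\sigma<t\le y+\sigma$. Hence it affects only the blocks meeting $[t{-}\sigma..t{+}\sigma]$. There are $O(1)$ such blocks on each level, and we rebuild them bottom-up. This gives operation (1).

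For operation (3), keep one more hierarchy, in which an arc is a pair $x<y$ such that $s(x..y]$ is an even-length palindrome. The proofs of Lemmas~\ref{l:fold} and \ref{l:passage}--\ref{l:rebuild} apply with $\sigma=0$, because every arc they construct has even length. Instead of using Lemma~\ref{l:atoms}, take the ranges of length $1$ as the leaves; they contain no arcs. By Lemma~\ref{l:fold}(2), $s(x..y]$ is an even palstar iff $\kappa[x]=\kappa[y]$.
\end{proof}

\section{Hardness of Exact $k$-factorization}\label{s:lower}

\subparagraph*{Counter programs.}
A \emph{counter program} is a sequence of $g$ \emph{instructions} $(\delta_j,\delta'_j;M_j)$ of integers such that $\delta_j\ne\delta'_j$, $\max\{0,\delta_j,\delta'_j\}\le M_j$, and $M_g=0$. An \emph{execution} is a sequence $x_0=0,x_1,\ldots,x_g$ with $x_j-x_{j-1}\in\{\delta_j,\delta'_j\}$ and $0\le x_j\le M_j$ for all $j\in[1..g]$. The \emph{volume} of the program is $\sum_j(M_j+|\delta_j|+|\delta'_j|)$. We encode the counter by the position of a cut inside a run of equal letters.

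\begin{lemma}\label{l:string}
For a counter program with $g$ instructions and volume $V$, there is a string over $\{a,b\}$ of length $O(V)$, with at most $6g$ letters $b$, whose palindromic length is at least $2g$ and equals $2g$ iff the program has an execution. The positions of the letters $b$ are computed with $O(g)$ arithmetic operations.
\end{lemma}
\begin{proof}
Put $(z_j,h_j)=(b,3)$ for odd $j$ and $(z_j,h_j)=(bb,1)$ for even $j$; the strings $z_j$ are \emph{separators}. Let
\[m_j=8M_j+4,\qquad\ell_j=m_j-8\delta_j-h_j+h_{j-1},\qquad\ell'_j=m_j-8\delta'_j-h_j+h_{j-1}.\]
The string is obtained by deleting the last $h_g$ letters from
\[a\cdot\prod_{j=1}^g z_j\,a^{\ell_j}\,z_j\,a^{\ell'_j}\,z_j\,a^{m_j}.\]
All runs of $a$'s are nonempty. The first and the last run have odd length. Modulo $8$, we have $m_j\equiv4$, while $\ell_j\equiv\ell'_j$ is $2$ for odd $j$ and $6$ for even $j$. Since $\ell_j\ne\ell'_j$, any three consecutive runs have distinct lengths. In a palindrome, the lengths of the runs enclosed between $b$'s form a palindromic sequence. Hence a subpalindrome encloses at most one run.

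Assign \emph{levels} to the points. The points of the first run, including its ends, have level $0$. Those of $a^{\ell_j}$ and $a^{\ell'_j}$ have level $2j-1$, and those of $a^{m_j}$ have level $2j$. For even $j$, the midpoints of the three separators $z_j$ have levels $2j-2$, $2j-1$, $2j$ in this order. We claim that from the left end of a subpalindrome to its right end the level grows by at most $1$.
\begin{itemize}
\item If neither end is the midpoint of a separator $bb$, the palindrome contains no separator, one separator, or two equal separators. Two consecutive equal separators have the same index $j$, so the claim holds.
\item Otherwise the palindrome is $b$ or $ba^ib$. The first case is immediate. In the second, the palindrome joins two consecutive midpoints with the same $j$, or leads from $a^{\ell'_{j-1}}$ to the first midpoint, or from the third midpoint to $a^{\ell_{j+1}}$. Each time the level grows by exactly $1$.
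\end{itemize}
So at least $2g$ factors are needed, and in a $2g$-factorization every factor raises the level.

Consider such a factorization. Suppose that the cut after $2j-2$ factors lies in the run of level $2j-2$ and leaves $\rho=8x_{j-1}+h_{j-1}$ letters of this run on its right. This holds for $j=1$ with $x_0=0$. Since $\rho$ is odd, the next factor starts with $a$, and so it is $a^\rho z_ja^\rho$ or $a^\rho z_ja^{\ell_j}z_ja^\rho$. It ends in the run $a^{\ell_j}$ or $a^{\ell'_j}$ respectively, leaving $\rho'=\ell_j-\rho$ or $\rho'=\ell'_j-\rho$ letters. This number is odd too. So the following factor starts with $a^{\rho'}$ and ends with the first $\rho'$ letters of $a^{m_j}$. It leaves
\[m_j-\rho'=8x_j+h_j\ \text{ letters, where }x_j=x_{j-1}+\delta_j\text{ or }x_j=x_{j-1}+\delta'_j\text{ respectively}\]
(for $j=g$ we count the deleted letters). The two factors fit into their runs iff $0\le\rho'\le m_j$, that is, iff $0\le x_j\le M_j$. For $j=g$ this means $x_g=0$, and then the last factor ends exactly at the end of the string. Thus $2g$-factorizations correspond to executions.
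\end{proof}

\begin{remark}\label{r:pad}
Appending an instruction $(0,-t;0)$ with $t\ge1$ does not affect the existence of an execution. The length of the string modulo $8$ depends only on $g$, and increasing $t$ by one adds $8$ letters. So all programs with at most $g_0$ instructions and volume at most $V$ can be padded to the same number $g=g_0+1$ of instructions and the same string length $n=O(V+g_0)$. Any two of the resulting strings differ in at most $12g$ positions.
\end{remark}

\begin{lemma}\label{l:dag}
Consider a directed multigraph with vertices $0,\ldots,Q{-}1$, where $Q\ge2$, and $E$ edges, each leading to a larger vertex. Let the edge weights be nonnegative integers, let every path have weight less than $U$, and let $0\le t<U$. Then there is a counter program with $O(E+Q)$ instructions and volume $O((E+Q)QU)$ that has an execution iff some path from $0$ to $Q-1$ has weight $t$.
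\end{lemma}
\begin{proof}
We process $i=0,\ldots,Q{-}2$ with the following invariant. Before $i$ is processed, the possible values of the counter are the numbers $(j-i)U+w$, where $w$ is the weight of a path from $0$ to a vertex $j\ge i$ whose other vertices are less than $i$. All these values are less than $QU$.

Let $H=2QU$. For each edge $(i,j)$, of weight $w$, append the instructions
\[(0,\ H;\ H+U-1),\qquad(0,\ -H+(j-i)U+w;\ QU-1).\]
The first one can add $H$ exactly when the counter is less than $U$, that is, when the path ends at $i$. If $H$ was added, the upper bound forces the nonzero option of the second instruction. Otherwise that option would make the counter negative. So the pair either does nothing or extends the path by the edge.

After all edges leaving $i$, append $(-U,-QU;QU)$. Its second option is never feasible, and the first discards the paths ending at $i$ and restores the invariant. In the end the possible values are the weights of the paths from $0$ to $Q-1$. We finish with $(-t,-U;0)$.
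\end{proof}

\subparagraph*{From branching programs to counters.}
A \emph{nondeterministic branching program} of size $S$ is a directed acyclic graph with $S$ edges, a source, and a sink; each edge is unlabeled or labeled by a literal. It is \emph{satisfiable} if some assignment makes all literals on some source--sink path true. A path may read a variable many times, while our counter cannot be read digit by digit. So we guess the assignment anew at every edge and use the counter to check that all guesses agree. The check is Behrend's sum-of-squares argument~\cite{Beh46}, used for a similar purpose in~\cite{ABHS19}.

\begin{lemma}\label{l:bp}
Let $r$ be a constant. A branching program of size $S$ on $rq$ variables can be converted, in $2^q(qS)^{O(1)}$ time, into a counter program with $2^qS^{O(1)}$ instructions and volume $2^{(r+3)q}S^{O(r)}$ that has an execution iff the branching program is satisfiable.
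\end{lemma}
\begin{proof}
Split the variables into $r$ groups of $q$, and view a value of a group as a number $y\in[0..2^q{-}1]$. Add an unlabeled loop at the sink, so that it suffices to consider walks of length exactly $S$. We build an acyclic multigraph with weights in $\mathbb Z^{r+1}$, whose unit vectors are $\mathbf e_0,\ldots,\mathbf e_r$.

Take a vertex $(t,u)$ for each $t\in[0..S]$ and each vertex $u$ of the branching program. For each $t\ge1$ and each edge $(u,u')$, connect $(t{-}1,u)$ to $(t,u')$ by a chain of $r$ bundles of parallel edges. The $i$th bundle has an edge of weight $y\mathbf e_i+y^2\mathbf e_0$ for each value $y$ of the $i$th group that does not falsify the label of $(u,u')$. Connect $(S,\text{sink})$ to a new final vertex by one more chain. Its $i$th bundle has an edge of weight $S(2^q-y)\mathbf e_i+S(4^q-y^2)\mathbf e_0$ for every $y$.

A path from $(0,\text{source})$ to the final vertex chooses values $y_{t,i}$ in the first $S$ chains and values $y_i$ in the last one. Its weight equals $S2^q(\mathbf e_1+\cdots+\mathbf e_r)+Sr4^q\mathbf e_0$ iff
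\[\sum_ty_{t,i}=Sy_i\ \text{ for all }i,\qquad\sum_{t,i}y_{t,i}^2=S\sum_iy_i^2.\]
These equalities imply $\sum_{t,i}(y_{t,i}-y_i)^2=0$, so they hold iff $y_{t,i}=y_i$ for all $t,i$. Hence a path of this weight exists iff the branching program is satisfiable.

On every path, coordinate $0$ of the weight is at most $2Sr4^q$, and each other coordinate is at most $2S2^q$. So the vectors can be read as mixed-radix integers less than $U=(2Sr4^q+1)(2S2^q+1)^r$, with no carries. The graph has $O(S^2)$ vertices and $O(S^22^q)$ edges. It remains to order it topologically, with $(0,\text{source})$ first and the final vertex last, and apply Lemma~\ref{l:dag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Assume $\epsilon<1$, and let the preprocessing take $O(n^c)$ time, where $c\ge1$. Put $r=\lceil8/\epsilon\rceil$ and $q=\lfloor v/(4cr)\rfloor$. Leave $rq$ variables free and enumerate the $2^{v-rq}$ assignments to the others. Each assignment gives a branching program of size at most $S$ on the free variables. By Lemmas~\ref{l:bp} and~\ref{l:string} and Remark~\ref{r:pad}, it is satisfiable iff a certain binary string has a palindromic $2g$-factorization. The number $g=2^qS^{O(1)}$ and the length $n=2^{(r+3)q}S^{O(r)}$ are the same for all assignments.

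Preprocess the first string with $k=2g$. Since $r+3\le2r$, this takes $2^{v/2}S^{O(1)}$ time. Then pass from each string to the next by at most $12g$ substitutions and read the answer. Up to factors polynomial in $v$ and $S$, this takes time
\[2^{v-rq}\cdot2^q\cdot2^{(1-\epsilon)(r+3)q}\le2^{v-(\epsilon r-4)q}\le2^{v-4q}=O\bigl(2^{(1-1/(cr))v}\bigr).\]
So any positive $\epsilon'<1/(cr)$ works.
\end{proof}

\begin{remark}
By Lemma~\ref{l:string}, Theorem~\ref{t:lower} also holds for maintaining the palindromic length. The substitutions do not depend on the answers, so a bounded-error data structure gives a bounded-error satisfiability algorithm: run $O(v)$ independent copies and take the majority answer.
\end{remark}

\end{document}
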